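\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sR}{{\sf R}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sL}{{\sf L}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}

\begin{document}
\title{Quantum Ballistic Evolution of Quantum Turing Machines\\ is $\Pi^0_3$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum Turing machine evolves ballistically if some orthonormal basis splits into disjoint paths along which its step operator advances. Benioff showed in 1996 that this property is decidable for deterministic machines, and asked about machines which can write superpositions. It is proved here that the property is undecidable, and that it is complete for the level $\Pi^0_3$ of the arithmetical hierarchy. This holds for unitary machines with one tape of qubits, as soon as any one computable gate which creates superpositions is added to the deterministic ones. The step operators constructed either are direct sums of bilateral shifts or have singular continuous spectrum. It follows that some machines are ballistic, but not on any computable basis. Complete orthogonality preservation is also shown to be undecidable, at the lower level $\Pi^0_1$.
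\end{abstract}

\section{Introduction}

A quantum Turing machine (QTM) consists of a head, with finitely many internal states, which moves along a lattice of qubits. If $T$ is the operator for one step, Feynman's prescription \cite{Feynman} gives the Hamiltonian
\begin{equation}
H=K(2-T-T^\dagger),\qquad K>0. \label{ham}
\end{equation}
The dynamics is simplest when some orthonormal basis, however entangled, splits into disjoint paths along which $T$ advances. Then $H$ describes free motion on each path. Benioff \cite{B96} called this quantum ballistic evolution. His main theorem characterizes it by three conditions: $T$ is a partial isometry, and on some basis it is both stable and orthogonality preserving.

These conditions still ask for a basis to be found. Benioff showed that they can be decided for deterministic machines. He left the question open for nondeterministic machines, meaning those which can write superpositions. His later review \cite{B98} states that there is no effective procedure, on the grounds that all powers of $T$ would have to be examined. That excludes one method of deciding, but it does not exclude every algorithm.

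Several related problems are known to be unsolvable. Lloyd \cite{Lloyd} showed that one cannot decide whether a given state of a quantum computer belongs to the discrete or the continuous spectrum. His two alternatives are a cycle and an infinite path, and both are ballistic. Cubitt, Perez-Garcia and Wolf \cite{CPW} reduced the halting problem to the spectral gap problem. Kari and Ollinger \cite{KO} proved undecidability results for reversible machines started in arbitrary configurations. Closest to the present work, Colbrook \cite{Colbrook} and Colbrook and Coote \cite{CC} showed that computing singular continuous spectra takes three successive limits. Their operators are given by an infinite matrix or by a program for a potential, so the coefficients may be chosen differently at each position. A QTM has one finite rule, which acts at every site and on every tape.

The main goal of this paper is to answer Benioff's question and to find its exact degree of unsolvability. The problem is $\Pi^0_3$-complete (Theorem 6). Thus it remains undecidable with an oracle for the halting problem, and even with an oracle which tells whether a program halts on all inputs.

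The idea is to let a machine place partially reflecting barriers along its own computation paths. Barriers generated by a machine were considered, in a different form, in \cite{B97}. Finitely many barriers can be removed by a change of basis, while infinitely many sparse ones give singular continuous spectrum, as in the work of Pearson \cite{Pearson}. The difficulty is that a ballistic basis must span the whole Hilbert space. The number of barriers must therefore be controlled on every tape, including meaningless ones, and in both directions of time. The main new ingredient is a reversible machine which does this.

Section \ref{qbe} restates ballistic evolution in spectral terms. Section \ref{walks} treats a single path with barriers, and Section \ref{tm} constructs the reversible machine. Section \ref{eff} contains the main results. Variants of the question are discussed in Section \ref{disc}. Three proofs are placed in the appendices.

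\section{Ballistic Evolution and Power Partial Isometries}
\label{qbe}

All Hilbert spaces are separable and all operators are bounded.

\stm{Definition 1}{An operator $T$ is {\em ballistic} if there are an orthonormal basis $B$ and an injection $\sigma$ of a subset of $B$ into $B$ such that $Tp=\alpha_p\sigma(p)$, with $|\alpha_p|=1$, for $p$ in the subset, and $Tp=0$ for the other $p\in B$. It is {\em strictly ballistic} if this is possible with all $\alpha_p=1$.}

The first notion says exactly that $T$ is a partial isometry which is stable and orthogonality preserving on some basis (Definitions 3 and 5 of \cite{B96}). The second is distinct path generation (Definition 1 of \cite{B96}). They are identified in \cite{B96}, but they differ by the phase collected around a cycle. Both are treated here.

An operator is a power partial isometry if all its positive powers are partial isometries. For a partial isometry this is equivalent to complete orthogonality preservation \cite[Theorem 4]{B96}. Halmos and Wallen \cite{HW} proved that such an operator is a direct sum of a unitary operator $V$, unilateral shifts, adjoints of unilateral shifts, and finite truncated shifts. The projection onto the space of $V$ is the strong limit
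\begin{equation}
P_V=\lim_{n\to\infty}(T^\dagger)^nT^n\,T^n(T^\dagger)^n. \label{PV}
\end{equation}
Combining this with spectral multiplicity theory gives a criterion in which no basis appears.

\stm{Theorem 1}{$T$ is ballistic if and only if (i) $T$ is a power partial isometry, (ii) $V$ has no singular continuous spectrum, and (iii) the multiplicity of the absolutely continuous part of $V$ is almost everywhere constant on the unit circle, the values $0$ and $\infty$ being allowed.

If every eigenvalue of $V$ has infinite multiplicity, then $T$ is strictly ballistic if and only if in addition (iv) every eigenvalue of $V$ is a root of unity all of whose powers are eigenvalues.}

Proof: The components of $\sigma$ are segments, half lines, lines and cycles. Except on cycles, the phases can be absorbed into the basis vectors. So a ballistic $T$ is a power partial isometry, and $V$ is a sum of bilateral shifts and finite dimensional unitaries. This gives (i)--(iii). Conversely, (i) supplies a path basis outside the space of $V$. By (iii) the absolutely continuous part of $V$ is a sum of bilateral shifts. By (ii) the rest has a basis of eigenvectors, which are cycles of length one.

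The eigenvalues of an $n$-cycle without phases are the $n$th roots of unity, so (iv) is necessary in the strict case. If (iv) holds, take countably infinitely many $n$-cycles for each $n$ which is the order of an eigenvalue. Their sum has the same eigenvalues as $V$, all of infinite multiplicity, and so is equivalent to the point part of $V$. $\Box$

\section{Examples: Motion Through Barriers}
\label{walks}

Fix a unitary matrix with no zero entry,
\begin{equation}
v=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad \Delta=ad-bc. \label{v}
\end{equation}
Examples are the Hadamard gate and the rotation with cosine $3/5$. Let $\ell^2(\Z)\otimes\mathbb C^2$ have the basis $|n,\pm\rangle$, and call the second factor the coin. For $F\subset\Z$, the unitary operator $W_F$ first applies $v$ to the coin if $n\in F$, and then sends $|n,\pm\rangle$ to $|n\pm1,\pm\rangle$. The points of $F$ are the barriers.

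\stm{Definition 2}{$F$ is {\em sparse} if it is unbounded above and below and the distances $g_1,g_2,\dots$ between its consecutive points, counted outward in either direction, satisfy $g_k^{1/k}\to\infty$.}

\stm{Theorem 2}{(a) If $F$ is finite, $W_F$ is unitarily equivalent to the sum of two bilateral shifts. (b) If $F$ is sparse, the spectral measure of $|1,+\rangle$ for $W_F$ is singular continuous.}

Results of this kind are well known for Schr\"odinger operators \cite{Pearson,SS} and for unitary operators on a half line \cite{Simon,DEFHV}. A proof of the form needed here is given in Appendix A.

\section{Turing Machines}
\label{tm}

\subsection{Quantum and Reversible Machines}

The QTMs are those of \cite{B96}. The computation basis consists of the states $|l,j,s\rangle$. Here $l$ is one of finitely many head states, $j\in\Z$ is the head position, and $s:\Z\to\{0,1\}$ has finite support. A program assigns to some of the pairs $(l,t)$, $t\in\{0,1\}$, a new state $f(l,t)$, a direction $\delta(l,t)=\pm1$ and a gate $v_{lt}\in U(2)$. Then
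\begin{equation}
T|l,j,s\rangle=|f(l,s_j),\,j+\delta(l,s_j)\rangle\otimes (v_{ls_j})_j|s\rangle, \label{T}
\end{equation}
where the gate acts on qubit $j$. If nothing is assigned to $(l,s_j)$, the result is $0$. A deterministic machine uses only the gates $1$ and $\sigma_x$.

A set of integers is $\Pi^0_3$ if it is defined by a formula $\forall\exists\forall$ with a decidable matrix. It is $\Pi^0_3$-complete if, in addition, every $\Pi^0_3$ set is its inverse image under some computable map. The other levels are defined similarly \cite{Soare}.

A classical machine will serve as an intermediate step.

\stm{Definition 3}{A {\em reversible machine} has a finite set $Y$ of head states, cells holding words in $\{0,1\}^h$ with blank $0^h$, a permutation $\pi$ of $Y\times\{0,1\}^h$, and a direction function $\delta:Y\to\{\pm1\}$. Its step is $\Gamma=S\Pi$, where $\Pi$ applies $\pi$ to the head state and scanned cell, and $S$ moves the head one cell in the direction of its state.}

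Thus $\Gamma$ is a bijection of the set $X$ of all configurations with finitely many nonblank cells.

\stm{Theorem 3}{Let $A$ be a $\Pi^0_3$ set. From $e$ one can compute a reversible machine, with some head states flagged, which has no periodic orbit in $X$ and has the following properties. If $e\in A$, then for every $\omega\in X$ the set $F(\omega)=\{n\in\Z:\Gamma^n\omega\mbox{ is flagged}\}$ is finite. If $e\notin A$, then $F(\omega)$ is sparse for some $\omega\in X$.}

The proof occupies the rest of this section.

\subsection{A Counter Program}

Every $\Sigma^0_2$ set reduces to the set of programs with finite domain \cite{Soare}. Hence there is a primitive recursive predicate $\phi$ such that
\begin{equation}
e\in A\iff M_{e,x}=\{m\ge1:\phi(e,x,m)\}\mbox{ is finite for every }x. \label{fin}
\end{equation}
A counter program has labelled instructions of two kinds. An increment adds one to a counter and passes to a given label. A test decrements a counter if it is positive, and passes to one of two labels according to whether it was.

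The program for $e$ has counters $x$, $n$ and some scratch counters. It repeats the following forever.
\begin{enumerate}
\item Increase $n$ by one.
\item Clear the scratch counters. Decide whether $n=m!$ for some $m\in M_{e,x}$, restoring $x$ and $n$.
\item If so, pass once through a special label $q_*$.
\end{enumerate}
The decision in line 2 is primitive recursive, so it can be made by a loop program \cite{MR}. Clearing, copying and bounded iteration can all be written with nested loops of the form ``while $z>0$, decrement $z$ and execute a body which does not alter $z$''. By induction on the depth of nesting, such a program reaches its end from any label and any counter values.

So every run, however it is started, reaches line 1 and behaves as intended from then on. If $e\in A$, every run visits $q_*$ finitely often. If $M_{e,x}=\{m_1<m_2<\cdots\}$ is infinite, the run from line 1 with this $x$ and $n=0$ visits $q_*$ infinitely often. Visits $k$ and $k+1$ are then separated by at least $m_{k+1}!-m_k!\ge k!$ instructions.

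\subsection{Motion of the Head}

Each cell holds a pebble bit, equal to $1$ if a pebble lies there, and some data. The head state consists of a finite register and one of six motion states $\sR,\sC,\sL,\sR',\sC',\sL'$. The direction is left for $\sL,\sL'$ and right for the others. In states $\sC,\sC'$ the head is thought of as carrying a pebble. On the motion state and the pebble bit, $\pi$ acts as follows, regardless of register and data:
\[
\begin{array}{lll}
(\sR,0)\to(\sR,0)\qquad&(\sR',0)\to(\sR',0)\qquad&(\sC,1)\to(\sC',1)\\
(\sR,1)\to(\sC,0)&(\sC',0)\to(\sR',1)&(\sC',1)\to(\sC,1)\\
(\sC,0)\to(\sL,1)&(\sL',1)\to(\sC',0)&\\
(\sL,0)\to(\sL,0)&(\sL',0)\to(\sL',0)&\\
(\sL,1)\to(\sR,1)&(\sR',1)\to(\sL',1)&
\end{array}
\]
This is a permutation of the twelve pairs. The second column is the first with arrows reversed and primes added. The rules in the third column will be called switches.

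Between switches the head either runs off in one direction or bounces between two consecutive pebbles. In unprimed states each round moves the right pebble one cell to the right. In primed states each round moves the left pebble one cell to the right. A switch occurs when the moving pebble is carried onto an occupied cell.

After a switch at cell $i$, a pebble remains at $i$ and the head carries the other one to the right. Only that pebble moves until the next switch. The next switch, if there is one, therefore takes place at the first cell to the right of $i$ which was occupied. The number of pebbles to the right of the switching cell drops by one each time. Hence every forward orbit has finitely many switches.

Bouncing in primed states always leads to a switch. So every forward orbit ends in one of two regimes:
\begin{itemize}
\item {\em Escape.} The head moves in one direction forever, in a state other than $\sC,\sC'$.
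\item {\em Shuttle.} In unprimed states, the head bounces forever between a fixed pebble and a pebble to its right, which advances one cell per round.
\end{itemize}
In both regimes the head position is unbounded, so no orbit is periodic.

\subsection{Simulation of the Program}

The register holds a label $q$ and two buffer bits $\xi_i,\eta_i$ for each counter $i$. The data of a cell consist of a track bit $t_i$ for each counter, and a history field large enough to hold a copy of the register. A head state is flagged if its motion state is $\sC$ or $\sC'$ and $q=q_*$.

Each rule above is now supplemented by a permutation of the register and the scanned data. The rule for $(\sR,0)$ acts as in the middle column of this table, and changes nothing else.
\begin{center}
\begin{tabular}{lll}
instruction $q$ & action at $(\sR,0)$ & bit written at $(\sR,1)$\\ \hline
increments counter $i$ & none & $t_i=1$\\
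tests counter $i$ & $(\xi_i,\eta_i,t_i)\to(t_i,\xi_i,\eta_i)$ & $t_i=\xi_i\eta_i$\\
does not use counter $i$ & $(\xi_i,t_i)\to(t_i,\xi_i)$ & $t_i=\xi_i$
\end{tabular}
\end{center}
On blank data, the rule for $(\sR,1)$ copies the register to the history field and writes the track bits of the last column. It then replaces $q$ by the next label, a test of counter $i$ being positive if $\xi_i=1$, and clears all buffers. As in Bennett's method \cite{Bennett}, the saved history makes this map injective. Extend it to a permutation in any effective way.

The other three rules of the first column, and the switches, leave register and data alone. Each rule in the second column applies the inverse of the permutation on its left. This completes the definition of $\pi$.

Regard track $i$ between the two pebbles as a stack with its top on the right and infinitely many zeros beneath. The value of counter $i$ is the number of consecutive ones on top. If the buffers are clear when a sweep to the right begins, the sweep shifts the track by $0$, $2$ or $1$ places in the three rows of the table. This pops as many bits into the buffer, with the top bit in $\xi_i$. The rule for $(\sR,1)$ then pushes one bit, onto the cell which the pebble is leaving. In the first row the value rises by one. In the second it falls by one if $\xi_i=1$, and stays zero if $\xi_i=0$. In the third it is unchanged.

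Thus a round which begins with clear buffers, and finds blank data under the right pebble, executes exactly one instruction. This is true whatever the tracks contain.

In the shuttle regime the right pebble eventually passes all data present when the regime began. From then on it is always lifted from blank data, since putting it down does not alter the data. After one such round the buffers are clear, and the machine simulates some run of the counter program. It is flagged once for each visit to $q_*$. In the escape regime it is never flagged. Therefore, if $e\in A$, every forward orbit is flagged finitely often.

\subsection{Time Reversal}

Let $J$ reflect the tape and the head position about cell $0$, and exchange primed with unprimed states. By construction $J^2=1$, $JSJ=S^{-1}$ and $J\Pi J=\Pi^{-1}$. So $\Theta=SJ$ satisfies
\begin{equation}
\Theta^2=1,\qquad \Theta\Gamma\Theta=S\,S^{-1}\Pi^{-1}S^{-1}=\Gamma^{-1}. \label{rev}
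\end{equation}
It also preserves flags. The backward orbit of $\omega$ is the image under $\Theta$ of the forward orbit of $\Theta\omega$. Hence every $F(\omega)$ is finite when $e\in A$.

Now fix $x$, and consider the following configuration. The head is at cell $x+2$ in state $\sC$, with the label of line 1 and clear buffers. The only pebble on the tape is at $0$. Cells $1,\dots,x+1$ encode the value $x$, with all other counters zero, and the remaining data are blank. The forward orbit simulates the run from line 1 with $n=0$.

Go back $x+1$ rounds. The motion does not depend on register or data, so the head is then at cell $1$ in state $\sC$, and the only pebble on the tape is at $0$. From this time on the head never visits a negative cell. One may therefore copy the data of each cell $i>0$ to cell $-i$ without affecting later flags. Call the result $\omega_1$, and put $\omega_n=\Gamma^{n-1}\omega_1$.

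The tape of $\omega_1$ is symmetric. So $\Theta\omega_1$ has the same tape and register, with the head at $0$ in state $\sC'$. A switch takes it to $\omega_1$. Thus $\Theta\omega_1=\omega_0$, and Eq.~(\ref{rev}) gives $\Theta\omega_n=\omega_{1-n}$. The set $F(\omega_0)$ is therefore symmetric under $n\to1-n$.

If $M_{e,x}$ is finite, so is $F(\omega_0)$. If $M_{e,x}$ is infinite, then after finitely many initial flags the $k$th gap in either direction is at least $k!$, so $F(\omega_0)$ is sparse. By Eq.~(\ref{fin}) such an $x$ exists when $e\notin A$. This proves Theorem 3. $\Box$

\section{Effective Determination of Ballistic Evolution}
\label{eff}

Theorems 2 and 3 can now be combined.

\stm{Theorem 4}{Let $v\in U(2)$ have no zero entry, and let $A$ be a $\Pi^0_3$ set. From $e$ one can compute a QTM with gates in $\{1,\sigma_x,v\}$ and with a unitary step operator $T_e$, such that the following holds. If $e\in A$, then $T_e$ is a direct sum of bilateral shifts. If $e\notin A$, then $T_e$ and its Hamiltonian (\ref{ham}) have singular continuous spectrum.}

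Proof: Take the machine of Theorem 3. Let $W$ act on $\ell^2(X)\otimes\mathbb C^2$ by applying $v$ to the coin at flagged configurations, and then sending $|\omega,\pm\rangle$ to $|\Gamma^{\pm1}\omega,\pm\rangle$. No orbit is periodic, so $W$ is the direct sum of the operators $W_{F(\omega)}$, with one $\omega$ from each orbit. By Theorem 2, $W$ is a sum of bilateral shifts if $e\in A$, and has singular continuous spectrum otherwise.

It remains to realize $W$ in the form of Eq.~(\ref{T}). Represent each cell by a block of $h$ qubits, with the head at the left end of the scanned block. Give the head a memory consisting of a state $y\in Y$, the coin bit (with $+,-$ written as $0,1$), and $h$ spare bits.

Define a stage to be one of two operations, followed by a move whose direction depends only on the resulting memory. The first operation is a permutation of the pairs (memory, scanned bit). The second applies $v$ or $1$, as the memory dictates, to the scanned qubit. Every stage is unitary and has the form (\ref{T}) with gates in $\{1,\sigma_x,v\}$. An unwanted move can be undone by a further stage. So a fixed sequence of stages $G_0,\dots,G_{\tau-1}$ can do the following.
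\begin{enumerate}
\item Exchange the coin with the scanned bit, apply $v$ if $y$ is flagged, and exchange back.
\item Exchange the block with the spare bits. If the coin is $+$, apply $\pi$ to $y$ and the spare bits. Exchange back.
\item Move $h$ sites in the direction $\pm\delta(y)$, the sign being that of the coin.
\item Repeat item 2, now applying $\pi^{-1}$ if the coin is $-$.
\end{enumerate}
The spare bits are restored, whatever their values. Also, for each residue of the head position modulo $h$, every finitely supported binary tape represents exactly one tape of cells. Hence $G_{\tau-1}\cdots G_0$ is, on the whole space, a direct sum of $h2^h$ copies of $W$.

Add a clock $t\in\Z/\tau\Z$ to the head and put
\[
T_e=\sum_t|t+1\rangle\langle t|\otimes G_t .
\]
This is a unitary QTM, and $T_e^\tau$ acts on the sector $t=0$ as the sum of copies of $W$. Suppose $B$ is a basis of that sector made of two-way infinite paths for $T_e^\tau$. Then $\{T_e^tp:p\in B,\ 0\le t<\tau\}$ is a basis of the whole space made of two-way infinite paths for $T_e$.

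Suppose instead that a nonzero vector has a singular continuous measure for $T_e^\tau$. That measure is the image under $\lambda\to\lambda^\tau$ of its measure for $T_e$. The latter therefore has no atoms and is carried by a Lebesgue null set. The same holds for its image under $\lambda\to K(2-\lambda-\bar\lambda)$, which is the measure for $H$. $\Box$

\medskip
The definition of ballistic evolution quantifies over all bases, so it is not evident that the property is arithmetical at all. Theorem 1 leads to the following bound, which is proved in Appendix A.

\stm{Theorem 5}{For QTMs whose gates have algebraic entries, or come from a fixed finite set of gates with computable entries, being ballistic and being strictly ballistic are $\Pi^0_3$ properties.}

The main result follows.

\stm{Theorem 6}{Let ${\cal G}\subset U(2)$ be a finite set of gates with computable entries which contains $1$ and $\sigma_x$. If every gate in $\cal G$ has a zero entry, it is decidable whether a QTM with gates in $\cal G$ is ballistic. Otherwise, being ballistic and being strictly ballistic are both $\Pi^0_3$-complete, even for unitary machines.}

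Proof: In the second case apply Theorem 4. For $e\in A$ the machine is strictly ballistic, and for $e\notin A$ it is not ballistic, by Theorem 1. Theorem 5 gives the upper bound.

The first case is the deterministic case of \cite{B96} with phases added. Every gate is diagonal or antidiagonal, so $T$ sends each computation basis state to $0$ or to a phase times such a state. If no two states are sent to the same state, $T$ is ballistic. Otherwise $\|T\|\ge\sqrt2$, and it is not. A collision involves only the sites within distance one of the final head position, so a finite check suffices. $\Box$

\medskip
Call a basis computable if an algorithm, given $i$ and $n$, produces a finitely supported vector with complex rational coefficients within $2^{-n}$ of the $i$th basis vector.

\stm{Corollary}{For each $v\in U(2)$ with computable nonzero entries there is a unitary QTM with gates in $\{1,\sigma_x,v\}$ which is strictly ballistic, but is not ballistic on any computable basis.}

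Proof: Take $A$ to be $\Pi^0_3$-complete. Let $A'\subset A$ be the set of $e$ for which $T_e$ is ballistic on a computable basis. It is a $\Pi^0_2$ condition that a given algorithm is total and that its outputs converge at the stated rate to vectors $p_i$. Given this, orthonormality is $\Pi^0_1$. Completeness is $\Pi^0_2$, by Parseval's identity for each computation basis state. As $T_e$ is unitary, it is ballistic on this basis exactly when every $|\langle p_i|T_ep_j\rangle|$ is $0$ or $1$, which is $\Pi^0_1$. Quantifying over algorithms shows that $A'$ is $\Sigma^0_3$. Since $A$ is not $\Sigma^0_3$, some $e$ lies in $A\setminus A'$. $\Box$

\medskip
Complete orthogonality preservation was argued in \cite{B96} to have no decision procedure, because for general operators no finite number of powers determines it. Appendix B proves this for QTMs.

\stm{Theorem 7}{For each $v\in U(2)$ with computable nonzero entries, being a power partial isometry is a $\Pi^0_1$-complete property of QTMs with gates in $\{1,\sigma_x,v\}$.}

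\section{Discussion}
\label{disc}

The lower bound survives several changes in the question. In \cite{B98} the constants $\alpha_p$ need not have modulus one. For a unitary operator they must, so that version is $\Pi^0_3$-hard as well.

One may also ask only whether $H$ is the Hamiltonian (\ref{ham}) of some ballistic operator, not necessarily $T$. Any such Hamiltonian is a direct sum of finite matrices and of free lattice Hamiltonians on lines and half lines. It has no singular continuous spectrum, so Theorem 4 applies again. Since the $T_e$ are unitary, the theorem also applies to the machines of Deutsch \cite{Deutsch} and of Bernstein and Vazirani \cite{BV}.

Benioff also asked about the subspace generated by $T$ and $T^\dagger$ from one input. This is undecidable even for one fixed machine. Let $\phi(e,x,m)$ say that $m$ codes a halting computation of program $x$. Take as input the basis state representing $|\omega_1,+\rangle$, which can be computed from $x$. If program $x$ has infinite domain, the spectral measure of this state is singular continuous. If the domain is finite, its measure for $W$ is equivalent to Lebesgue measure, as noted after Eq.~(\ref{cara}). The subspace then carries a single bilateral shift.

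\section{Future Work}

The number of head states of $T_e$ grows with $e$. It would be of interest to know how few head states allow singular continuous spectrum. Two classification questions are also left open. One is the strict property for gates which add phases but create no superpositions. The other is an upper bound for the weighted paths of \cite{B98}.

\section*{Appendix A}

Normalized Lebesgue measure on the unit circle is denoted by $\nu$.

\subsection*{Proof of Theorem 2}

{\em Eigenvectors.} Suppose $W_F\psi=z\psi$ with $|z|=1$. Put $\Phi_n=(\psi_+(n),\psi_-(n-1))$, so that $\|\psi\|^2=\sum\|\Phi_n\|^2$. For $n\in F$ the eigenvalue equation reads
\[
z\psi_+(n+1)=a\psi_+(n)+b\psi_-(n),\qquad z\psi_-(n-1)=c\psi_+(n)+d\psi_-(n).
\]
Equivalently,
\[
\Phi_{n+1}=\frac1d\begin{pmatrix}\Delta/z&b\\-c&z\end{pmatrix}\Phi_n .
\]
This matrix has determinant $a/d\ne0$. For $n\notin F$ it is replaced by the isometry ${\rm diag}(1/z,z)$. So if $\psi\ne0$, no $\Phi_n$ vanishes. If $F$ is finite, $\|\Phi_n\|$ is eventually constant. If $F$ is sparse, there is $\kappa>0$ such that $\|\Phi_n\|\ge\kappa^k$ on the $k$th gap to the right, and $\sum g_k\kappa^{2k}=\infty$. In both cases $W_F$ has no eigenvector. This is the argument of Simon and Stolz \cite{SS}.

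\medskip
{\em Part (a).} Choose $N\ge1$ with $F\subset(-N,N)$. Call a basis state with $|n|\ge N$ incoming or outgoing according as it points toward or away from the origin. For $t\le0$ the vectors $W_F^t|-N,+\rangle$ and $W_F^t|N,-\rangle$ list the incoming states without repetition. By unitarity these vectors, taken for all $t\in\Z$, are orthonormal. They form two bilateral shifts, and it remains to show that they span the space.

Let $\psi$ be orthogonal to all of them, and put $\psi_t=W_F^t\psi$. No $\psi_t$ has an incoming component. Let $P$ project onto $|n|<N$, and put $Q=PW_FP$. Outgoing states remain outgoing, so $P\psi_t=Q^rP\psi_{t-r}$ for all $r\ge0$. An eigenvector of the finite contraction $Q$ with eigenvalue of modulus one would be an eigenvector of $W_F$. Hence $Q^r\to0$, and $P\psi_t=0$ for all $t$. Every $\psi_t$ is thus purely outgoing. Then $\psi=W_F^r\psi_{-r}$ is supported in $|n|\ge N+r$ for every $r$, so $\psi=0$.

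\medskip
{\em Part (b).} Only singularity remains to be shown. The proof uses first passage amplitudes, as in \cite{GVWW}, and the comparison of the two half lines due to Breimesser and Pearson \cite{BP} and Remling \cite{Remling}.

Let $f_n(z)$ be the power series whose coefficient of $z^t$ is the amplitude, starting from $|n,+\rangle$, to reach site $n-1$ for the first time at step $t$. For $n\notin F$ one has $f_n=z^2f_{n+1}$. For $n\in F$, summing over the number of returns to $n$ gives
\begin{equation}
f_n=cz+\frac{ad\,z^2f_{n+1}}{1-bzf_{n+1}} . \label{first}
\end{equation}
Unitarity of $v$ gives $c=-\Delta\bar b$. With $(b_n,\Delta_n)=(b,\Delta)$ on $F$ and $(0,1)$ off $F$, both cases become
\begin{equation}
f_n=z\Delta_n\,\frac{zf_{n+1}-\bar b_n}{1-b_nzf_{n+1}} . \label{schur}
\end{equation}
The right side preserves the class of analytic functions bounded by $1$ in the disc. Replacing $f_{n+r}$ by $0$ therefore gives such a function, and it agrees with $f_n$ through order $2r$. Letting $r\to\infty$ shows that $f_n$ belongs to this class. Its boundary values obey Eq.~(\ref{schur}) almost everywhere. For $|z|=1$ the map $f_{n+1}\mapsto f_n$ is an automorphism of the disc, so it preserves the distance $\rho(x,y)=|x-y|/|1-\bar xy|$.

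Suppose that $|f_1|<1$ on a set of positive measure on the circle. Then there are a point $w$ of the disc and a set $E$ with $\nu(E)>0$ on which $\rho(f_1,w)<|c|/4$. Define analytic functions bounded by $1$ by
\[
\ell_1=\bar w,\qquad \ell_{n+1}=z\,\frac{z\Delta_n\ell_n+b_n}{1+\bar b_nz\Delta_n\ell_n}.
\]
On the circle the conjugates $\bar\ell_n$ also obey Eq.~(\ref{schur}). Hence, for all $n\ge1$,
\begin{equation}
|f_n-\bar\ell_n|\le2\rho(f_n,\bar\ell_n)<|c|/2\quad\mbox{on }E. \label{close}
\end{equation}
Let $n\to\infty$ through $F$. The gap before $n$ grows, so $\ell_n$ vanishes at $0$ to an order tending to infinity. The gap after $n$ grows too, so by Eq.~(\ref{first}) the same is true of $f_n-cz$. Both sequences are bounded, and so they tend weakly to $0$ in $L^2(\nu)$. Therefore
\[
\int_E\bar z(f_n-\bar\ell_n)\,d\nu\to c\,\nu(E),
\]
which contradicts Eq.~(\ref{close}). Thus $|f_1|=1$ almost everywhere.

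Let $\tilde f$ be the series for first passage from $|0,-\rangle$ to site $1$. Reflection replaces $v$ by $\sigma_xv\sigma_x$, so the same proof gives $|\tilde f|=1$ almost everywhere. A first return to $|1,+\rangle$ consists of these two passages in succession. Hence $\sum_{t\ge0}z^t\langle1,+|W_F^t|1,+\rangle=(1-f_1\tilde f)^{-1}$, and the spectral measure $\mu$ of $|1,+\rangle$ satisfies
\begin{equation}
\int\frac{1+z\lambda}{1-z\lambda}\,d\mu(\lambda)=\frac{1+f_1\tilde f}{1-f_1\tilde f}. \label{cara}
\end{equation}
The denominator is a nonzero bounded analytic function, so its boundary values are almost everywhere nonzero. The real part of Eq.~(\ref{cara}) therefore tends to $0$ almost everywhere. By Fatou's theorem $\mu$ is singular. $\Box$

\medskip
Eq.~(\ref{cara}) holds for finite $F$ also. Then $f_n=0$ for large $n$, so $|f_1\tilde f|<1$ on the closed disc and $\mu$ has a positive continuous density.

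\subsection*{Proof of Theorem 5}

The treatment of the spectral types parallels \cite{Colbrook}. In addition one must isolate the unitary part and control its multiplicity.

List the computation basis as $e_1,e_2,\dots$. Both $T$ and $T^\dagger$ send each $e_i$ to a computable finite combination. Condition (i) of Theorem 1 says that $T^n(T^\dagger)^nT^ne_i=T^ne_i$ for all $n$ and $i$, which is $\Pi^0_1$. It suffices to find $\Pi^0_3$ formulas which express the other conditions when (i) holds.

Translation of the lattice commutes with $T$ and has no eigenvector. So it has no nonzero finite dimensional invariant subspace, and every eigenvalue of $V$ has infinite multiplicity. The second part of Theorem 1 thus applies.

Under (i), $T$ is a contraction and has a unitary dilation \cite{NF}. The spectral measures $\mu_{\varphi\psi}$ of the dilation are sesquilinear, with total variation at most $\|\varphi\|\,\|\psi\|$. For $n\ge0$, their moments of orders $n$ and $-n$ are $\langle\varphi|T^n\psi\rangle$ and $\langle\varphi|(T^\dagger)^n\psi\rangle$. On the space of $V$ they are the spectral measures of $V$. Let $w_{\varphi\psi}$ be the density of the absolutely continuous part. For integers $M\ge k\ge1$ and roots of unity $\lambda$, define
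\begin{align*}
{\cal A}_M(\psi)&=\int\min(M,w_{\psi\psi})\,d\nu,\\
{\cal B}_{kM}(\psi_1,\dots,\psi_M)&=\int\min\bigl(1,\,M\,s_k[(w_{\psi_i\psi_j})_{i,j\le M}]\bigr)\,d\nu,\\
{\cal C}_k(\psi)&=\sup\{\mu_{\psi\psi}(E):E\mbox{ has at most $k$ points}\},\\
{\cal D}_\lambda(\psi)&=\mu_{\psi\psi}(\{\lambda\}),
\end{align*}
where $s_k$ is the $k$th largest singular value. By the total variation bound, each functional is Lipschitz on vectors of norm at most $2$, with a constant computable from its indices.

On finitely supported rational vectors the moments are computable, and each functional is the limit of a uniformly computable sequence. For $\cal A$ and $\cal B$, replace the densities by the Fej\'er means of the measures. These converge to the densities almost everywhere \cite[Ch.~III]{Zygmund}, and dominated convergence applies. For $\cal D$, integrate the functions $\chi_{N,\lambda}(\zeta)=\max(0,1-N|\zeta-\lambda|)$ and let $N\to\infty$. For $\cal C$, use
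\[
{\cal C}_k(\psi)=\lim_{N\to\infty}\ \max_{\zeta_1,\dots,\zeta_k}\int\max_{r\le k}\chi_{N,\zeta_r}\,d\mu_{\psi\psi}.
\]
The terms on the right decrease and are at least ${\cal C}_k(\psi)$. The opposite inequality follows by passing to a convergent subsequence of maximizing $k$-tuples.

With an oracle for the halting problem, the limit of a convergent computable sequence can be found to any accuracy. One searches for an index beyond which no two terms differ by more than the tolerance. By Eq.~(\ref{PV}), the vectors $u_i=P_Ve_i$ are thus computable with this oracle. By the preceding two paragraphs, so are the values of the four functionals on the $u_i$, uniformly in the machine and all indices. Put
\[
a_i=\sup_M{\cal A}_M(u_i),\quad c_i=\sup_k{\cal C}_k(u_i),\quad
r_i=\sum_\lambda{\cal D}_\lambda(u_i),\quad \beta_k=\sup_M{\cal B}_{kM}(u_1,\dots,u_M).
\]
The first three are the absolutely continuous mass of $u_i$, its point mass, and its mass at roots of unity. The $u_i$ span a dense subspace of the space of $V$. So in the direct integral for the absolutely continuous part they are total in almost every fibre, and $(w_{u_iu_j})$ is their Gram matrix. Its rank is the multiplicity. By monotone convergence, $\beta_k$ is the measure of the set where the multiplicity is at least $k$.

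Conditions (ii) and (iii) now read
\[
\forall i,n:\ a_i+c_i-\|u_i\|^2>-1/n,\qquad\qquad
\forall k,n:\ \beta_k>0\Rightarrow\beta_k>1-1/n .
\]
Given (ii), condition (iv) is the conjunction of
\[
\forall i,n:\ a_i+r_i-\|u_i\|^2>-1/n,\qquad
\forall i,\lambda,k:\ {\cal D}_\lambda(u_i)>0\Rightarrow\exists j\ {\cal D}_{\lambda^k}(u_j)>0 .
\]
Each strict inequality holds exactly when some finite oracle computation confirms it. So does the clause beginning with $\exists j$. Such statements are $\Sigma^0_2$ by Post's theorem \cite{Soare}. A Boolean combination of $\Sigma^0_2$ statements, preceded by universal quantifiers, is $\Pi^0_3$. $\Box$

\section*{Appendix B}

Here Theorem 7 is proved. Membership in $\Pi^0_1$ was shown above. For hardness, recall that it is $\Sigma^0_1$-complete whether a counter program $N$ halts when started with zero counters \cite{Minsky}. Form a program which begins at a label $q_0$ to which no instruction leads. It clears all counters, runs $N$, and stays at $q_*$ if $N$ halts. Build $\Gamma$ from this program as in Section \ref{tm}.

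Call a configuration admissible if its motion state is unprimed, and its next rule is neither a switch nor the rule for $(\sR,1)$ on nonblank data. Call it initial if it has state $\sC$, label $q_0$ and clear buffers. Call it final if it has state $\sC$ and label $q_*$.

Consider a stretch of an orbit in which all configurations are admissible. The state $\sC$ is entered only by lifting a pebble from blank data, which never produces $q_0$. So only the first configuration can be initial. If it is, the head either escapes to the left or simulates the program exactly throughout the stretch. On a tape which is blank except for one pebble to the left of the head, the simulation continues forever. Hence an admissible stretch from an initial to a final configuration exists if and only if $N$ halts.

Let $P_+$ project onto the coin state $+$. Define $W'(|\omega\rangle\otimes\psi)=|\Gamma\omega\rangle\otimes Z(\omega)\psi$, where $Z(\omega)=0$ if $\omega$ is not admissible. For admissible $\omega$, let $Z(\omega)$ be $vP_+$ if $\omega$ is initial, $P_+$ if it is final, and $1$ otherwise. Each power of $W'$ permutes the coin spaces, acting on each by one of
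\[
0,\quad 1,\quad P_+,\quad vP_+,\quad P_+vP_+ .
\]
The first four are partial isometries. The last is not, since its norm $|a|$ lies strictly between $0$ and $1$. It occurs in some power exactly when $N$ halts.

Realize $W'$ by stages as in Theorem 4. While the block is held in the spare bits, the required projection is diagonal in the memory. It is carried out by omitting instructions from one stage, and all other stages are unitary. Any product of consecutive stages containing this one $n$ times is a sum of copies of $(W')^n$, multiplied on both sides by unitaries. Each power of the resulting $T$ permutes the clock sectors by such products, and every $n$ occurs. So $T$ is a power partial isometry if and only if $N$ does not halt. $\Box$

\end{document}
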